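\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{plain}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{randagain}{Theorem~\ref{thm:rand}}

\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\SLOCAL}{\textsf{SLOCAL}}
\newcommand{\OL}{\textsf{Online-LOCAL}}
\DeclareMathOperator{\spr}{spread}

\title{A Short Proof of the Lower Bound for 3-Coloring\\ Grids in the Online-LOCAL Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Mishra, Nguyen, Yang, and Yeh (PODC 2024) proved that every deterministic \OL{} algorithm for 3-coloring an $n$-node square grid has locality $\Omega(\log n)$. We give a simpler proof. It consists of one fact about adjacent rows and one induction, in which the adversary's only move is to shift a block of nodes by one column. The argument also covers both known extensions of the theorem:
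\begin{enumerate}
\item It applies without change to oriented grids, for which Boudier et al.\ (OPODIS 2025) needed a two-dimensional construction.
\item With the shifts chosen by coin flips, it applies to randomized algorithms.
\end{enumerate}
\end{abstract}

\section{Introduction}

We study how far an algorithm must look in order to 3-color a grid. The answer depends on the model.

\begin{description}
\item[Distributed setting:] In the \LOCAL{} model~\cite{Lin92}, all nodes choose their colors at once, each from its own radius-$T$ neighborhood. Here 3-coloring a $(\sqrt n\times\sqrt n)$ grid requires $T\in\Omega(\sqrt n)$~\cite{BHK17}.
\item[Online setting:] In the \OL{} model~\cite{AEL23}, an adversary requests the nodes one at a time. Each request uncovers a radius-$T$ neighborhood, and the algorithm remembers all that it has seen. Here $T\in O(\log n)$ suffices for every bipartite graph~\cite{AEL23}.
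\end{description}

Chang, Mishra, Nguyen, Yang, and Yeh~\cite{CMN24} showed that the logarithm is necessary, already on grids. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Every deterministic \OL{} algorithm that 3-colors the $(\sqrt n\times\sqrt n)$ grid has locality $T\ge(\log_2 n-16)/12$. This holds even if the grid is oriented.
\end{theorem}

\paragraph{Randomized algorithms.}
The inequality that drives our induction bounds the average of the adversary's two options. It therefore serves equally well for an adversary that picks an option at random.

\begin{theorem}\label{thm:rand}
Let $n$ be sufficiently large. For every randomized \OL{} algorithm with locality $T\le\frac1{32}\log_2 n$, there is a fixed input on the oriented $(\sqrt n\times\sqrt n)$ grid that it 3-colors properly with probability at most $\exp(-n^{1/5})$.
\end{theorem}

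\paragraph{Related work.}
We know of three earlier proofs of the $\Omega(\log n)$ bound. The original one~\cite{CMN24} is the simplest, and it is the closest to ours. Akbari et al.~\cite{ACA25} extended it to randomized algorithms. Both proofs reverse a row, which is not possible in an oriented grid. Boudier et al.~\cite{BCD25} handled oriented grids, for deterministic and randomized algorithms, in three steps: they force an almost linear growth of potential along rows, generalize the original recursion to parallelograms of arbitrary slope, and apply it along a diagonal of zero potential. Thus the asymptotic bounds in Theorems~\ref{thm:main} and~\ref{thm:rand} are known, and our contribution is the proof.

\subsection{Technical Overview}

\paragraph{Previous approach.}
The proof in~\cite{CMN24} assigns a potential, the $b$-value, to each directed path. It shows that the potential vanishes on all simple cycles of the grid, and it derives a formula for its parity. The adversary then works in two stages. First, it recursively builds a path of large potential, at each level joining two blocks across a gap whose parity it selects using the formula. A large potential is not yet a contradiction. In a second stage, the adversary has a parallel path colored, reverses that path if its potential has the wrong sign, and closes a cycle of nonzero potential.

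\paragraph{Our approach.}
We have one entire row colored \emph{before} the recursion starts, and we measure everything against it. The recursion takes place in a parallel row at distance $D=2T+2$. The colors of each row lift to integer heights, and we track the \emph{spread}, which is the range of the difference between the heights of the two rows. In a proper coloring the spread is at most $2D$. A large spread is thus already a contradiction, so no second stage and no reversal are needed.

One might expect this quantity to be harder to increase, since shifting a block also slides it along the reference row. The point is that $3>1$. A shift by one column changes the heights of the block by an odd multiple of $3$, while the reference heights under its nodes change by only $1$. It follows that the two placements of the block increase the spread by at least $1$ on average. The adversary does not have to compute which placement is better, and no parity formula or statement about general cycles is used.

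\paragraph{Ideas taken from earlier work.}
Joining two recursively built blocks across a gap of either parity is the idea of~\cite{CMN24}. Lifting 3-colorings to heights is classical; see~\cite[Section~2.3]{PS20}. The $b$-value of a path is $-1/3$ times its change in height, up to a term depending on the colors of its ends. That nearby parallel paths have similar potentials underlies the second stage of~\cite{CMN24} and is stated explicitly in~\cite{BCD25}. Guessing the adversary's choices and repeating the construction comes from~\cite{ACA25}. What we add is the use of the spread as the quantity in the induction, and inequality~\eqref{eq:key}. All proofs below are self-contained.

\subsection{Roadmap}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:det} proves Theorem~\ref{thm:main}. Section~\ref{sec:rand}, which is not needed for that theorem, proves Theorem~\ref{thm:rand}.

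\section{Preliminaries}\label{sec:prelim}

\subsection{Grids}
Let $N=\sqrt n-1$. The grid $G$ has nodes $(x,y)$ with $x,y\in\{0,\dots,N\}$, and its edges join nodes at $\ell_1$-distance $1$. We call $x$ the \emph{column} and $y$ the \emph{row} of the node. In an \emph{oriented} grid, each node also knows which of its edges lead north, south, east, and west. The colors are the residues modulo $3$, and $[a,b]$ denotes an interval of integers.

\subsection{Models}
An input in the \OL{} model consists of an order $v_1,\dots,v_n$ of the nodes and distinct identifiers from $\{1,\dots,\mathrm{poly}(n)\}$. An algorithm with locality $T$ knows $n$. At step $i$ it sees $v_1,\dots,v_i$ and the subgraph induced by the nodes within distance $T$ of them, with identifiers, and it must color $v_i$ irrevocably. A randomized algorithm may also use random bits, and its input is fixed before they are drawn.

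A \emph{request sequence} is a sequence of distinct nodes. Our adversary always assigns the identifiers $1,2,3,\dots$ in the order in which nodes become visible, breaking ties lexicographically by coordinates. For a deterministic algorithm, a request sequence therefore determines the colors of its nodes. Every request sequence is the beginning of an input, so if the algorithm is correct, these colors extend to a proper coloring of $G$.

Throughout, $D=2T+2$. For a sequence $\rho$ of nodes, $\rho^+$ is the same sequence moved one column to the right. We use the limited view of the algorithm only in the following way.

\begin{observation}[Shifts are invisible]\label{obs:shift}
Let $\sigma\rho$ be a request sequence. Suppose that all nodes of $\rho$ and $\rho^+$ are at distance at least $D$ from the nodes of $\sigma$ and from columns $0$ and $N$. Then a deterministic algorithm outputs the same sequence of colors on $\sigma\rho$ and on $\sigma\rho^+$.
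\end{observation}

\begin{proof}
The radius-$T$ neighborhoods of $\rho$ and $\rho^+$ do not reach columns $0$ and $N$, and they are at distance at least $2$ from the radius-$T$ neighborhood of $\sigma$. Fixing the neighborhood of $\sigma$ and translating that of $\rho$ thus gives, at every step, an isomorphism between the two views. It preserves requests, identifiers, and directions.
\end{proof}

\section{Hardness of 3-Coloring in Grids}\label{sec:det}

\subsection{Properties of Colored Rows}

A \emph{lift} of a properly 3-colored path assigns to each node an integer congruent to its color modulo $3$, so that consecutive nodes receive integers differing by $\pm1$. Two distinct residues modulo $3$ differ by exactly one of $+1$ and $-1$. Hence a lift exists, and it is unique up to adding a constant multiple of $3$. We write the lift of a row as a function of the column.

\begin{definition}[Spread]
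Suppose that rows $0$ and $D$ are properly colored over an interval $I$ of columns, with lifts $f$ and $h$, respectively. Then
\[
\spr(I)=\max_I\,(h-f)-\min_I\,(h-f).
\]
This number does not depend on the choice of lifts.
\end{definition}

\begin{lemma}[The spread is small]\label{lem:small}
In a proper 3-coloring of $G$, every interval $I$ has $\spr(I)\le 2D$.
\end{lemma}

\begin{proof}
Choose lifts $h_0,\dots,h_D$ of rows $0,\dots,D$ over $I$ so that $h_{y+1}-h_y=\pm1$ in the first column of $I$. From one column to the next, $h_{y+1}-h_y$ changes by $0$ or $\pm2$. It never equals $\pm3$, because vertical neighbors have different colors. So it stays in $\{-1,1\}$, and $|h_D-h_0|\le D$ on all of $I$.
\end{proof}

\subsection{The Lower Bound Proof}

Fix a correct deterministic algorithm with locality $T$. Call a request sequence \emph{ready} for an interval $[a,b]\subseteq[D,N-D]$ if it contains all of row $0$, and its other nodes lie in row $D$, in columns at most $a-D$. Let $w_k=(2^k-1)(D+1)$.

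\begin{lemma}[The spread can be made large]\label{lem:large}
Let $k\ge0$, and let $\sigma$ be ready for $I=[a,a+w_k]$. Then there is an ordering $\tau$ of $I\times\{D\}$ such that $\spr(I)\ge k$ after $\sigma\tau$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial, so let $k\ge1$ and $w=w_{k-1}$. Since $w_k=2w+D+1$, the interval $I$ contains
\[
L=[a,\,a+w],\qquad R=[a+w+D,\,a+2w+D],\qquad\text{and}\qquad R+1.
\]
Apply the induction hypothesis to $\sigma$ and $L$ to get an ordering $\lambda$, and then to $\sigma\lambda$ and $R$ to get an ordering $\rho$. After $\sigma\lambda\rho$, both $\spr(L)$ and $\spr(R)$ are at least $k-1$.

Consider two runs, one beginning with $\sigma\lambda\rho$ and the other with $\sigma\lambda\rho^+$. Each continues with the remaining nodes of $I\times\{D\}$ from left to right; see Figure~\ref{fig:runs}. Let $S$ and $S'$ be the spreads of $I$ in these runs. We show that
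\begin{equation}\label{eq:key}
S+S'\;\ge\;\spr(L)+\spr(R)+2 .
\end{equation}
The right side is at least $2k$, so one of the two runs proves the lemma.

The runs agree on row $0$ and on $L\times\{D\}$. Let $f$ be a lift of row $0$, and let $h$ and $h'$ be lifts of $I\times\{D\}$ in the two runs that agree on $L$. By Observation~\ref{obs:shift}, the colors of row $D$ over $R$ in the first run reappear over $R+1$ in the second. So there is a multiple $s$ of $3$ with
\[
h'(x+1)=h(x)+s\qquad\text{for all }x\in R.
\]
Starting from $h(a)=h'(a)$, it takes $x-a$ steps of $\pm1$ to reach $h(x)$, and one more to reach $h'(x+1)$. Hence $s$ is odd, and $|s|\ge3$.

Put $g=h-f$ and $g'=h'-f$. Then $g'=g$ on $L$. As $f(x+1)=f(x)\pm1$, we have $g'(x+1)=g(x)+s\pm1$ for $x\in R$. If $s\ge3$, this gives
\[
S\ge\max_L g-\min_R g
\qquad\text{and}\qquad
S'\ge\Bigl(\max_R g+2\Bigr)-\min_L g ,
\]
and the sum of these inequalities is~\eqref{eq:key}. If $s\le-3$, the same two inequalities hold with $-g$ in place of $g$, and their sum is again~\eqref{eq:key}.
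\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.5cm,y=0.5cm]
\node[left] at (0,0) {row $0$};
\node[left] at (0,2) {row $D$};
\foreach \off/\sh/\lab/\run in {0/0/{R}/{first run}, 14/1/{R+1}/{second run}} {
  \draw[line width=2pt,gray] (\off,0) -- (\off+12,0);
  \draw[dashed] (\off+1,2) -- (\off+11,2);
  \draw[line width=3pt] (\off+1,2) -- node[above] {$L$} (\off+4,2);
  \draw[line width=3pt] (\off+7+\sh,2) -- node[above] {$\lab$} (\off+10+\sh,2);
  \node at (\off+6,-0.9) {\run};
}
\end{tikzpicture}
\caption{The solid parts receive the same colors in both runs. The dashed parts are requested last.}
\label{fig:runs}
\end{figure}

The main theorem follows by comparing the two lemmas.

\begin{mainagain}
Every deterministic \OL{} algorithm that 3-colors the $(\sqrt n\times\sqrt n)$ grid has locality $T\ge(\log_2 n-16)/12$. This holds even if the grid is oriented.
\end{mainagain}

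\begin{proof}
Let $k=2D+1$. If $N\ge w_k+2D$, then row $0$, in any order, is ready for $[D,D+w_k]$. Lemma~\ref{lem:large} then forces a spread of at least $2D+1$, contradicting Lemma~\ref{lem:small}. Therefore
\[
\sqrt n\le w_k+2D\le 2^{2D+2}(D+1)\le2^{3D+2}=2^{6T+8}.\qedhere
\]
\end{proof}

\section{Hardness of 3-Coloring for Randomized Algorithms}\label{sec:rand}

We now replace each choice between two runs by a coin flip.

\begin{randagain}
Let $n$ be sufficiently large. For every randomized \OL{} algorithm with locality $T\le\frac1{32}\log_2 n$, there is a fixed input on the oriented $(\sqrt n\times\sqrt n)$ grid that it 3-colors properly with probability at most $\exp(-n^{1/5})$.
\end{randagain}

\begin{proof}
By averaging, it suffices to give one distribution of inputs on which every deterministic algorithm with locality $T$ succeeds with probability at most $\exp(-n^{1/5})$.

Fix such an algorithm, and modify its outputs as follows: if it would give a node the color of an already colored neighbor, it outputs the smallest available color instead, provided there is one. Successful runs are unaffected. As long as all requests lie in rows $0$ and $D$, a node has at most two colored neighbors, so the partial coloring stays proper. The proof of~\eqref{eq:key} uses only this fact and Observation~\ref{obs:shift}, so~\eqref{eq:key} holds for the modified algorithm.

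\paragraph{One interval.}
For $I=[a,a+w_k]$, define a random ordering $\tau$ of $I\times\{D\}$ by the recursion of Lemma~\ref{lem:large}: draw $\lambda$ and $\rho$ recursively and independently, and choose between the two runs by a fair coin. This distribution does not depend on the algorithm. By~\eqref{eq:key} and induction on $k$, for every $\sigma$ that is ready for $I$,
\[
\mathbb E[\spr(I)]\;\ge\;\tfrac12\bigl(\mathbb E[\spr(L)]+\mathbb E[\spr(R)]\bigr)+1\;\ge\;k .
\]
Here the induction hypothesis for $R$ is applied conditionally on $\lambda$.

Take $k=2D+1$ and $w=w_k$. We always have $\spr(I)\le2w$, since $h-f$ changes by at most $2$ per column. So the probability $p$ that $\spr(I)>2D$ satisfies $2D+1\le2D+2wp$, that is, $p\ge1/(2w)$. In that event the algorithm fails, by Lemma~\ref{lem:small}.

\paragraph{Repetition.}
Let $r=\lfloor(N-D)/(w+D)\rfloor$, and let $I_j=[j(w+D)-w,\;j(w+D)]$ for $1\le j\le r$. Request row $0$, then row $D$ over $I_1,\dots,I_r$ in turn using independent random orderings, and finally all other nodes. The sequence preceding $I_j$ is always ready for $I_j$. Hence the success probability is at most $(1-1/(2w))^r\le\exp(-r/(2w))$. Since $w\le2^{4T+5}(2T+3)\in O(n^{1/8}\log n)$, we have $r/(2w)\in\Omega(n^{1/4}/\log^2n)$, which exceeds $n^{1/5}$ for large $n$.
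\end{proof}

\end{document}
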